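\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\def\o{\omega}\def\a{\alpha}\def\g{\gamma}\def\t{\tau}
\def\la{\langle}\def\ra{\rangle}
\def\tb{\tilde b}\def\ta{\tilde a}\def\hg{\hat g}\def\he{\hat e}
\def\fg{\mathfrak g}\def\fl{\mathfrak l}\def\fp{\mathfrak p}
\def\CD{{\cal D}}

\begin{document}

\begin{center}
{\LARGE\bf Hidden Liouville CFT in the\\[2mm] $A_{2r-1}$, $D_n$ and $E_7$ Toda theories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Furlan and Petkova found that a 4-point function of the $W_4$ Toda theory is a Liouville correlator at another central charge. We extend this relation to every simply laced Lie algebra with a self-conjugate minuscule weight $\o$, that is, to three infinite series and to $E_7$. The correlator of the degenerate field $V_{-b\o}$ with three fields of arbitrary weights along $\o$ is an $r$-fold Liouville Coulomb integral with $\tb^2=-\frac d2(1+b^2)$, where $r$ and $d$ are the rank and the root multiplicity of the associated tube domain. We obtain the 3-point constants in closed form and determine the fusing matrices and the heavy charge limit of their products.
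\end{abstract}

\section{Introduction}

Closed formulae for correlators of higher rank Toda conformal field theories (CFT) are rare. Fateev and Litvinov \cite{FL} solved the $sl(n)$ case in which one weight is proportional to the first or the last fundamental weight. For all simply laced algebras the 2-point normalisations and reflection amplitudes are known \cite{F}. Furlan and Petkova \cite{FP1,FP2} added an $sl(4)$ example with weights along $\o_2$. They computed its 3-point constants and found that the 4-point function with the degenerate field $V_{-b\o_2}$ is a Virasoro correlator with $\tb^2=-(1+b^2)$. Their derivation uses the Baseilhac--Fateev (BF) integral relation \cite{BF} along the Dynkin diagram $A_3$.

Here we show that the same holds for every self-conjugate minuscule weight of a simply laced algebra. The main results are the 4-point identity \eqref{main} and the 3-point formula \eqref{Im}, which to our knowledge were available only for $sl(2)$ and $sl(4)$. For $E_7$, for example, a $27m$-fold Coulomb integral reduces to a triple one for every $m$. The argument is the same for all the algebras, and it explains the origin of the Liouville theory: the Knizhnik--Zamolodchikov (KZ) equation which controls the Toda integral is an $sl(2)$ KZ equation at a rescaled level.

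In Section 2 we define the Coulomb integrals and state the 3-point formula. In Section 3 we state the result for the fusing matrix and identify the two KZ equations. The proofs are completed in Section 4, where the integral representation is derived. Section 5 deals with the braiding identity and its classical limit.

What is proved are identities between Coulomb integrals, for any number of screening charges. The passage to arbitrary weights is the usual continuation prescription, applied as in \cite{FL,FP2}. We do not derive it from a constructive definition of Toda theory.

\section{3-point functions}

Let $\fg$ be simply laced, with Weyl vector $\rho$, Coxeter number $h$ and $(\a,\a)=2$ for the roots. The central charge and the dimensions of the fields $V_\beta$ are
\begin{equation}
c_T={\rm rank}\,\fg\,\big(1+h(h+1)Q^2\big),\qquad \Delta(\beta)=\tfrac12(\beta,2Q\rho-\beta),\qquad Q=b+\tfrac1b .
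\end{equation}
We write $|n|=(n,\rho)$ for the height of an element $n$ of the root lattice. Let $\o$ be a self-conjugate minuscule weight, $\a_*$ the simple root dual to it, and $V$ the representation of highest weight $\o$. The complete list is
\begin{center}
\begin{tabular}{c|c|c|c|c}
$\fg$ & $V$ & $r$ & $d$ & $N$\\ \hline
$A_{2r-1}$ & $\Lambda^r\mathbb C^{2r}$ & $r$ & $2$ & $r^2$\\
$D_n$ & vector & $2$ & $2n-4$ & $2n-2$\\
$D_{2r}$ & half-spinor & $r$ & $4$ & $r(2r-1)$\\
$E_7$ & ${\bf 56}$ & $3$ & $8$ & $27$
\end{tabular}
\end{center}
The case of \cite{FP2} is $A_3=D_3$.

We recall the standard structure of these examples \cite{Sch,FK}. The weight $\o$ grades $\fg=\fp^-\oplus\fl\oplus\fp^+$, with $\fp^\pm$ abelian of dimension $N=|2\o|=rh/2$ and $h=2+(r-1)d$. There are orthogonal roots $\nu_1=\a_*,\nu_2,\dots,\nu_r$ of $\fp^+$, each the lowest one orthogonal to its predecessors. They have heights $1+(j-1)d$ and sum $2\o$, so that $(\o,\o)=r/2$. Put $n_j=\nu_1+\dots+\nu_j$ and $n_j'=2\o-n_{r-j}$. Both have square $2j$ and product $j$ with $\o$, and
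\begin{equation}\label{hts}
|n_j|=j+\tfrac d2\,j(j-1),\qquad |n'_j|=j+\tfrac d2\,j(2r-1-j).
\end{equation}
Under $\fl$ one has $V=\oplus_{j=0}^rV_j$, where $V_j\simeq V_{r-j}^*$ is irreducible with highest weight $h_j=\o-n_j$. The symmetric algebra $S(\fp^-)$ is the multiplicity free sum of the $\fl$-modules with highest weights $-\sum m_j\nu_j$, $m_1\ge\dots\ge m_r\ge0$ \cite{Sch}.

With $\g(y)=\Gamma(y)/\Gamma(1-y)$ we shall use the notation
\begin{equation}
\t=b^2,\quad u=1+\t,\quad g=\tfrac d2\,u,\quad Q_*=\tfrac h2\,Q,\quad G(y)=\prod_{j=0}^{r-1}\g(y+jg).
\end{equation}

$\bullet$ We take the weights $\beta_k=2a_k\o$, $k=1,2,3$, and put $p_k=-2ba_k$ and $a_{123}=a_1+a_2+a_3$. Let the screening variables $t_1,\dots,t_{mN}$ carry simple roots (``colours'') $\a(l)$ with sum $2m\o$. The 4-point Coulomb integral with $V_{-b\o}$ at $x$ is
\begin{equation}\label{Phi}
\begin{gathered}
I_m(p_1,p_2|x)=\int d\mu\,|\Phi|^2,\\
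\Phi=\prod_{l<l'}(t_l-t_{l'})^{-\t(\a(l),\a(l'))}\prod_{\a(l)=\a_*}t_l^{p_1}(t_l-1)^{p_2}(t_l-x)^{\t}.
\end{gathered}
\end{equation}
A colour with $s$ variables contributes $d\mu_s=\prod d^2t_l/(\pi^ss!)$ to the measure. Omitting the factors $(t_l-x)^\t$ defines the 3-point integral $I_m(p_1,p_2)$.

The charge at infinity has the form $2Q\rho-2a'\o$. The longest Weyl element of $\fl$ sends $\rho$ to $h\o-\rho$, so this charge is a Weyl reflection of $\beta_3=2(Q_*-a')\o$. We use it to normalise the third field. Charge conservation then reads $a_{123}+mb=Q_*$ for three points and $a_{123}+mb=Q_*+b/2$ for four.

The integrals are defined by analytic continuation, and we need to be precise about this. Give each factor of $\Phi$ an independent exponent and use the stable compactification of the configuration space. Its boundary divisors cross normally. They correspond to clusters of variables which shrink to a point or escape to infinity. Near the boundary the integrand is $\prod_i|z_i|^{2\epsilon_i-2}$ times a smooth function, where $z_i$ are local coordinates and $\epsilon_i$ are the scaling degrees of the clusters. The integral is therefore meromorphic, with poles only at $\epsilon_i\in\mathbb Z_{\le0}$. For the exponents \eqref{Phi}, a cluster whose colours add up to $n$ has
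\begin{equation}\label{deg}
\begin{aligned}
\epsilon&=|n|-1+\t\big(|n|-\tfrac12(n,n)\big) &&\text{at a generic point }(|n|\ge2),\\
\epsilon&=|n|+\t\big(|n|-\tfrac12(n,n)\big)+(n,\o)\,p &&\text{at a point with exponent }p,\\
-\epsilon&=|n|+\t\big(|n|+\tfrac12(n,n)\big)+(n,\o)(p_{\rm tot}-2m\t) &&\text{at infinity}.
\end{aligned}
\end{equation}
Here $p_{\rm tot}$ is the sum of the exponents of the finite points. No $\epsilon$ is identically a non-positive integer, so the restriction to the Toda exponents exists.

The same is true of
\begin{equation}\label{av}
\la R\ra=\int d\mu\,|\Phi|^2R(t)
\end{equation}
for any rational function $R$ of the holomorphic variables with poles only on the hyperplanes $t_l=t_{l'}$ and $t_l=0,1,x$. Indeed, $R$ does not change the powers of $\bar z_i$, and a pole of the distribution $z^{\epsilon-1+k}\bar z^{\epsilon-1}$, $k\in\mathbb Z$, still requires $\epsilon\in\mathbb Z_{\le0}$. Integration by parts in $t_l$ and differentiation in $x$ are valid for independent exponents, hence also in \eqref{av}. All identities below are meromorphic in $(\t,p_1,p_2)$, so it suffices to prove them for generic values.

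$\bullet$ Our first result, proved in Section 4, is that for every entry of the table and every $m\ge0$
\begin{equation}\label{Im}
I_m(p_1,p_2)=\prod_{i=0}^{m-1}\frac{\g(u)^N\;G(1+p_1-i\t)\;G(1+p_2-i\t)}{G\big(1+(i+1)\t\big)\;G\big(2+p_1+p_2+(r-1)g-(m-1+i)\t\big)}\,.
\end{equation}
To continue it in $m$ we use the function $\Upsilon_b(y)=\Upsilon_b(Q-y)$, which obeys $\Upsilon_b(y+b)=\g(by)b^{1-2by}\Upsilon_b(y)$. Define
\begin{equation}\label{Y}
Y(y)=\prod_{j=0}^{r-1}\Upsilon_b\big(y-\tfrac d2jQ\big)=Y(Q_*-y),\qquad
\frac{Y(y+b)}{Y(y)}=\frac{b^{\,r(1-2by+(r-1)g)}}{G(1-by)}\,.
\end{equation}
Since $d$ is even, $Y$ has a zero of order $r$ at $y=-mb$ for generic $b$. Let $Y_0=\lim_{y\to0}y^{-r}Y(y)$ and $\Lambda=\pi\mu\g(b^2)b^{2-2b^2}$, with $\mu$ the cosmological constant. The 3-point constant is
\begin{equation}\label{C}
C(a_1,a_2,a_3)=\Lambda^{N(Q_*-a_{123})/b}\,\frac{Y_0}{Y(a_{123}-Q_*)}\prod_{k=1}^3\frac{Y(2a_k)}{Y(a_{123}-2a_k)}\,.
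\end{equation}
To see this, use \eqref{Y} and $G(y)G(1-y-(r-1)g)=1$. Each of the four products in \eqref{Im} telescopes to a ratio of two functions $Y$, and the powers of $b$ add up to $b^{-2umN}$. Since $-\pi\mu\g(u)b^{-2u}=\Lambda$, the leading coefficient of the pole of \eqref{C} at $a_{123}=Q_*-mb$ is $(-\pi\mu)^{mN}I_m(p_1,p_2)$, as required.

Thus \eqref{C} is the Liouville formula \cite{DOZZ} with $\Upsilon_b\to Y$ and $Q\to Q_*$. For $A_3$ it is the constant of \cite{FP2} with three weights along $\o_2$, up to a weight independent normalisation. At $p_1=p_2=m\t$, \eqref{Im} reproduces the 2-point normalisation \cite[eq.~(22)]{F} for every algebra in the table and every $m$. Only the case $m=1$ of the latter enters our derivation.

$\bullet$ For $A_{2r-1}$ the method of \cite{FL,FP1} gives an independent derivation, which also allows a more general third weight. With $\CD(y)=\prod_{i<j}|y_i-y_j|^2$, the BF relation for $n+k+1$ points $t_j$ is
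\begin{multline}\label{BF}
\int d\mu_n(y)\,\CD(y)\prod_{i,j}|y_i-t_j|^{2q_j}=\frac{\prod_j\g(1+q_j)}{\g(1+n+\sum_j q_j)}\prod_{i<j}|t_i-t_j|^{2(1+q_i+q_j)}\\
\times\int d\mu_k(v)\,\CD(v)\prod_{i,j}|v_i-t_j|^{-2(1+q_j)} .
\end{multline}
Let $I_s$ be the 3-point integral with $s_i\ge\min(i,2r-i)$ variables $t^{(i)}$ of colour $\a_i$, where $s=\sum s_i\a_i$ and $s_0=s_{2r}=0$. By \eqref{BF} with $k=0$,
\[
\CD(t^{(1)})^{-2\t}=\frac{\g(u)^{s_1}}{\g(1+s_1\t)}\,\CD(t^{(1)})\int d\mu_{s_1-1}(y^{(1)})\,\CD(y^{(1)})\prod|y^{(1)}-t^{(1)}|^{-2u}.
\]
Now integrate $t^{(1)},\dots,t^{(2r-1)}$ in turn. At its turn $t^{(i)}$ carries the first power of $\CD$. It is coupled to $s_i-\min(i,2r-i)$ variables $y^{(i)}$ with $q=-u$, to $t^{(i+1)}$ with $q=\t$ and, for $i\ge r$, to the points $0,1$ with $q=p_{1,2}+(i-r)u$. The relation \eqref{BF} replaces it by $y^{(i+1)}$, and the set $y^{(2r)}$ is empty. The prefactor brings $t^{(i+1)}$ to the form just described and restores $\CD(y^{(i)})^{-2\t}$. It leaves $y^{(i)}$ coupled to $0,1$ only for $i=r$, with exponents $p_{1,2}-\t$. Collecting the constants, with $\chi_i=1$ for $i\ge r$ and $\chi_i=0$ otherwise,
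\begin{equation}\label{recA}
I_s(p_1,p_2)=\frac{\g(u)^{r^2}\,G(1+p_1)\,G(1+p_2)\;I_{s-2\o}(p_1-\t,p_2-\t)}{\prod_{i=0}^{2r-1}\g\big(1+iu+(s_{i+1}-s_i)\t+\chi_i(p_1+p_2)\big)}\,.
\end{equation}
For $s=2m\o$ this gives \eqref{Im}. For $s=\sum m_j\nu_j$ with $m_1\ge\dots\ge m_r$, the two end nodes are empty after $m_r$ steps and one continues with $A_{2r-3}$. So \eqref{recA} evaluates the $W_{2r}$ Coulomb constants with a general symmetric third weight, found in \cite{FP1} for $r=2$. We do not treat this larger family for $D_n$ and $E_7$.

\section{4-point function and fusing matrix}

Consider $\la V_{-b\o}(x)V_{\beta_1}(0)V_{\beta_2}(1)V_{\beta_3}(\infty)\ra$. It is convenient to introduce
\begin{equation}\label{A}
\begin{aligned}
A_k&=p_k-(m-1)\t=b\,(a_{123}-2a_k-Q_*+\tfrac b2),\qquad k=1,2,\\
A_3&=m\t=b\,(Q_*-a_{123}+\tfrac b2).
\end{aligned}
\end{equation}
We shall show that only the $r+1$ channels $\beta-bh_j$ occur. Normalise the chiral blocks at $x=0$ and $x=1$ by their leading coefficients, and let $F_{jj'}$ be the matrix relating them. The result is that $F$ is the Virasoro fusing matrix with the degenerate weight $-r\tb/2$,
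\begin{equation}\label{FF}
F_{jj'}=F^L_{\ta_1-(r-2j)\tb/2\,,\ \ta_2-(r-2j')\tb/2}\begin{bmatrix}\ta_2&-r\tb/2\\ \ta_3&\ta_1\end{bmatrix},
\end{equation}
at central charge $\tilde c=1+6\tilde Q^2=13-6(g+1/g)$, where $\tilde Q=\tb+1/\tb$ and
\begin{equation}\label{map}
\tb^2=-g=-\tfrac d2\,Qb,\qquad \tb\,(2\ta_k-\tilde Q)=b\,(2a_k-Q_*),\quad k=1,2,3 .
\end{equation}
For $A_3$ this is the identification of \cite{FP2}, up to the reflection $\ta_k\to\tilde Q-\ta_k$. In this section we prove that the two theories share a KZ equation. Equality of the blocks, and with it \eqref{FF}, follows in Section 4. From now on $m\ge1$.

$\bullet$ Let $\lambda_k=p_k/\t$, and let $M_k$ be the irreducible $\fg$-module with highest weight $\lambda_k\o$ and highest vector $v_k$. For generic $\lambda_k$ it is the generalised Verma module $S(\fp^-)v_k$. Label the factors of $V\otimes M_1\otimes M_2$ by $0,1,2$, and let $H$ be its space of singular vectors of weight $(\lambda_1+\lambda_2+1-2m)\o$. With $\Omega$ the Casimir tensor, the KZ equation on $H$ is
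\begin{equation}\label{KZ}
\partial_x\Psi=\Big(\frac{K_1}{x}+\frac{K_2}{x-1}\Big)\Psi,\qquad K_k=\t\big(\tfrac r2\lambda_k-\Omega^{(0k)}\big).
\end{equation}

Write $\Phi=\prod_Pf_P^{c_P}$ as a product over hyperplanes $P$, and put $\eta=d\log\Phi$ at fixed $x$. For a non-empty intersection $X$ of hyperplanes let $\eta_X=\sum_{P\supset X}c_P\,d\log f_P$. A \emph{flag form} is a product $\eta_{X_1}\wedge\dots\wedge\eta_{X_q}$ with $X_1\supset\dots\supset X_q$ and ${\rm codim}\,X_i=i$. We use two results of Schechtman and Varchenko \cite{SV} about their weight function $W(t)$. It is a rational function of the type allowed in \eqref{av}, with values in the above weight space of $V\otimes M_1\otimes M_2$.

(i) Up to total derivatives in $t$ of $\Phi$ times such rational functions, $\Phi W$ is a singular vector and solves \eqref{KZ}. Hence $\Psi=\la W\ra$ lies in $H$ and solves \eqref{KZ}.

(ii) The coefficient of a flag form of top degree, symmetrised over the variables of each colour, is a linear combination of components of $W$. This is the identification of the contravariant form of the arrangement with the Shapovalov form \cite[Theorem 6.6]{SV}, whose image is the dual of the product of the irreducible modules.

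The Toda integral contains $1$ in place of $W$. We claim that for generic parameters and any polynomial $R$
\begin{equation}\label{red}
\la R\ra=\xi_R(x)\cdot\Psi,\qquad \xi_R(x)\in H^*\ \text{rational in }x .
\end{equation}
This is in the spirit of the description of tensor product invariants by compactly supported cohomology, due to Looijenga and to \cite{BBM}. We give a direct proof.

Multiply a flag form by $\eta$, or by $\eta_Z$ with $Z\subset X_q$. The hyperplanes containing $X_q$ or parallel to it drop out, since the flag form already has top degree in the directions normal to $X_q$. The others can be grouped according to $X_{q+1}=P\cap X_q$. The product is therefore a sum of flag forms, with $X_{q+1}\supset Z$ in the second case. By induction, a flag form with one factor omitted is also a sum of flag forms.

Let ${\cal U}_\ell$ be the span over $\mathbb C(x)$ of the top forms $\phi=\eta_{X_1}\wedge\dots\wedge\eta_{X_q}\wedge\psi$, $q\ge0$. Here $\psi$ is a polynomial form of degree at most $\ell$, each $dt$ counting as degree one. Modulo ${\cal U}_{\ell-1}$ we may take $\psi$ homogeneous of degree $\ell$ about a point of $X_q$. Let $v$ be the Euler vector field centred at that point. The contractions $\iota_v\eta_{X_i}$ are constants, so the preceding paragraph gives $\eta\wedge\iota_v\phi\in{\cal U}_\ell$. Also $d\iota_v\phi=\ell\phi$. Hence
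\[
\ell\,\phi+\eta\wedge\iota_v\phi=\Phi^{-1}d(\Phi\,\iota_v\phi)
\]
has zero average. Now rescale $(\t,p_1,p_2)$ by a common factor $\varepsilon$. This multiplies $\eta$ by $\varepsilon$ and does not change ${\cal U}_\ell$. For a finite spanning set of forms $\phi$ we obtain linear equations with a matrix $\ell+\varepsilon T$ and right hand sides in $\la{\cal U}_{\ell-1}\ra$. For $\ell\ge1$ the matrix is invertible except for finitely many $\varepsilon$. So every average reduces to ${\cal U}_0$, which is spanned by the flag forms of top degree. Then (ii) gives \eqref{red}.

$\bullet$ Next we compute $K_1$ and $K_2$. Put $\hg=\frac d2\t$ and $\he_j(p)=j(p+\t)+\hg j(j-1)$. We claim that $H$ has a basis $w_0,\dots,w_r$ in which
\begin{equation}\label{K}
\begin{gathered}
K_1w_j=\kappa_jw_j+w_{j+1}+\varphi_jw_{j-1},\qquad K_2w_j=\he_j(p_2)\,w_j-w_{j+1},\\
\kappa_j=jA_1+(r-j)A_3+2\hg j(r-j),\\
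\varphi_j=j(r-j+1)\big(A_3+(j-1)\hg\big)\big(A_1+(r-j)\hg\big),
\end{gathered}
\end{equation}
with $w_{-1}=w_{r+1}=0$.

Since $M_2$ is irreducible, taking the component along $v_2$ identifies $H$ with the $\fl$-singular vectors of weight $(\lambda_1+1-2m)\o$ in $V\otimes M_1$. Such a vector spans a one-dimensional $\fl$-module. So $V_j$ must be paired with the summand of $S(\fp^-)$ of highest weight $h_{r-j}+(1-2m)\o=n'_j-2m\o$. This summand occurs exactly once, with $r-j$ of the $m_i$ equal to $m$ and the others equal to $m-1$. We get one vector $w_j\in V_j\otimes S(\fp^-)$ for each $j$, independent of $\lambda_1$ and $\lambda_2$.

Split $\Omega=\Omega_\fl+\sum(E_\a\otimes E_{-\a}+E_{-\a}\otimes E_\a)$, the sum running over the roots of $\fp^+$. The operators
\[
L=-\t\sum E^{(0)}_{-\a}E^{(1)}_\a,\qquad U=-\t\sum E^{(0)}_{\a}E^{(1)}_{-\a}
\]
raise and lower $j$ by one, respectively. On singular vectors $E^{(2)}_\a=-E^{(0)}_\a-E^{(1)}_\a$. Hence, acting on $w_j$,
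\[
K_1=\t\big(\tfrac r2\lambda_1-\Omega_\fl^{(01)}\big)+L+U,\qquad K_2=\t\big(j\lambda_2+\textstyle\sum E^{(0)}_{-\a}E^{(0)}_\a\big)-L .
\]
Let $c(\lambda)=\frac12(\lambda,\lambda+2\rho)$. Comparing the Casimir operators of $\fg$ and $\fl$ gives $\sum E_{-\a}E_\a=c(\o)-c(h_j)=|n_j|$ on $V_j$. The eigenvalue of $\Omega^{(01)}_\fl$ on $w_j$ is
\[
c\big((\lambda_1+1-2m)\o\big)-c(h_j)-c\big((\lambda_1-2m)\o+n'_j\big)=(\lambda_1-2m)(\tfrac r2-j)-j+|n_j|-|n'_j| .
\]
With \eqref{hts} these give the diagonal entries in \eqref{K}.

It remains to find the products $\varphi_j$ defined by $ULw_{j-1}=\varphi_jw_{j-1}$. They have the form $\varphi_j'p_1+\varphi_j''$, because $U$ does not depend on $\lambda_1$ and $L$ is of first degree in it. They are fixed by the spectrum of $K_1$, as follows. The module $V\otimes M_1$ is filtered by generalised Verma modules of highest weights $\lambda_1\o+h_j$, on which $K_1=\t(j\lambda_1+|n_j|)=\he_j(p_1)$. For large $p_1$ the eigenvalues of the tridiagonal matrix $K_1$ grow like $jp_1$, $j=0,\dots,r$. So each $\he_j(p_1)$ occurs once. Write the characteristic equation for it as a continued fraction,
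\[
\he_j-\kappa_j=\frac{\varphi_j}{\he_j-\kappa_{j-1}-\frac{\varphi_{j-1}}{\he_j-\kappa_{j-2}-\cdots}}+\frac{\varphi_{j+1}}{\he_j-\kappa_{j+1}-\frac{\varphi_{j+2}}{\he_j-\kappa_{j+2}-\cdots}}\,,\qquad \varphi_0=\varphi_{r+1}=0 .
\]
At large $p_1$ the order $p_1^0$ fixes $\varphi'_j-\varphi'_{j+1}$, hence all $\varphi'_j$. The order $p_1^{-1}$ then fixes $\varphi''_j-\varphi''_{j+1}$, hence all $\varphi_j''$. So there is at most one solution.

A solution is supplied by $sl(2)$. Consider the $sl(2)$ KZ equation attached to
\begin{equation}\label{Phi2}
\hat\Phi=\prod_{i<j}(y_i-y_j)^{2\hg}\prod_{i=1}^ry_i^{A_1}(y_i-1)^{A_2}(y_i-x)^{A_3}.
\end{equation}
It has $\t$ replaced by $-\hg$, and acts on the singular vectors at level $r$ in the product of three Verma modules of weights $-A_k/\hg$. Repeat the computation in the basis $E_{-\a}^jv_0\otimes E_{-\a}^{r-j}v_1$, using $E_\a E_{-\a}^jv=j(\lambda-j+1)E_{-\a}^{j-1}v$ for highest weight $\lambda$. One finds the same diagonal entries, the same spectrum $\he_j(p_1)$, and the products $\varphi_j$ of \eqref{K}. By uniqueness these are also the products for $\fg$. Rescaling the $w_j$ proves \eqref{K}, and shows that \emph{the KZ equations attached to $\Phi$ and $\hat\Phi$ coincide}.

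For generic parameters the monodromy of \eqref{KZ} is irreducible. Indeed $K_2/p_2\to{\rm diag}(j)$ as $p_2\to\infty$, while $K_1$ is independent of $p_2$ and has $\varphi_j\ne0$. So $K_1$ and $K_2$ generically generate the full matrix algebra. Under the rescaling by $\varepsilon$ the monodromy matrices are $1+2\pi i\varepsilon K_k+O(\varepsilon^2)$. They generate the full algebra for small $\varepsilon\ne0$, and by analyticity for generic $\varepsilon$.

\section{Integral representation for the 4-point function}

Let $S(x)$ be the Liouville Coulomb integral with $r$ screening charges and $\tb^2=-g$,
\begin{equation}\label{S}
S(x)=\int d\mu_r(y)\prod_{i<j}|y_i-y_j|^{4g}\prod_{i=1}^r|y_i|^{2A_1}|y_i-1|^{2A_2}|y_i-x|^{2A_3}.
\end{equation}
Without the last factor it is the complex Selberg integral \cite{DF}
\begin{equation}\label{Sel}
S_r(A_1,A_2)=\frac{G(g)}{\g(g)^r}\,\frac{G(1+A_1)\,G(1+A_2)}{G(2+A_1+A_2+(r-1)g)}\,.
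\end{equation}
Our main result is that for every entry of the table and every $m\ge1$, with $A_k$ as in \eqref{A},
\begin{equation}\label{main}
I_m(p_1,p_2|x)=Z_m\,S(x),\qquad Z_m=\frac{I_m(p_1+\t,p_2)}{S_r(A_1+A_3,A_2)}\,.
\end{equation}
For $r=1$ this is a case of the duality \cite[eq.~(1.26)]{FLL}, and for $A_3$ it is the result of \cite{FP1,FP2}. We know that the two sides have a common monodromy. We shall bound their exponents and then apply Riemann's classical Wronskian argument.

$\bullet$ The holomorphic part of the integrand of \eqref{S} is $\hat\Phi\prod_{i<j}(y_i-y_j)^d$, and the last factor is a symmetric polynomial. So \eqref{red} applies to $S$ as well as to $I_m$, with the same KZ equation.

Let $J$ be either integral, assumed non-zero, and let $\xi$ be its covector. For a basis $\Psi_j$ of holomorphic solutions of \eqref{KZ} put $f_j=\xi\cdot\Psi_j$. These functions are linearly independent, since the kernel of $\Psi\mapsto\xi\cdot\Psi$ is monodromy invariant. Using \eqref{red} in both $x$ and $\bar x$ gives
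\begin{equation}\label{bil}
J=\sum_{j,j'}B_{jj'}\,f_j(x)\,f_{j'}(\bar x).
\end{equation}
As $J$ is single valued, $B$ is monodromy invariant. By irreducibility it is non-degenerate and unique up to a factor. As $J$ is smooth for $x\neq0,1$, the $f_j$ have no poles there.

By \eqref{K} the KZ exponents are $\he_j(p_1)$ at $0$ and $\he_j(p_2)$ at $1$. At infinity they are the eigenvalues $\kappa_j+\he_j(p_2)$ of the triangular matrix $K_1+K_2$. Each set is generically distinct modulo integers, so $B$ is diagonal in each of the three Frobenius bases. Define
\begin{equation}\label{exps}
\begin{aligned}
e_j(p)&=\he_j(p)+|n_j|=j(p+u)+gj(j-1),\\
\delta_j&=\kappa_j+\he_j(p_2)+|n'_j|=rA_3+j(1+A_1+A_2)+gj(2r-1-j).
\end{aligned}
\end{equation}
We claim that in these bases, at $0$, $1$ and $\infty$ respectively,
\begin{equation}\label{bounds}
f_j=O(x^{e_j(p_1)}),\qquad f_j=O\big((x-1)^{e_j(p_2)}\big),\qquad f_j=O(x^{\delta_j}).
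\end{equation}

The exponents can be read off from the usual expansion by regions. For independent exponents, as $x\to0$, each cluster of variables shrinking together with $x$ contributes $|x|^{2\epsilon}$ times a power series in $x,\bar x$. Its leading coefficient is the integral over the cluster times the integral over the remaining variables. When the exponents are specialised, terms whose degrees differ by integers may combine into logarithms, but no lower powers arise. For $S$, a cluster of $j$ variables has exactly the degrees \eqref{exps}, which proves \eqref{bounds} in that case.

For $I_m$ we use that a minuscule weight has the least norm in its class modulo the root lattice. Thus $(\o-n,\o-n)\ge(\o,\o)$, that is
\begin{equation}\label{minus}
\tfrac12(n,n)\ge(n,\o).
\end{equation}
The degree $\epsilon$ of a cluster $n$ is the second line of \eqref{deg} with $p=p_1+\t$. It equals $e_j(p_1)$ for $n=n_j$. For generic parameters $\epsilon-e_j(p_1)$ is an integer only if $(n,\o)=j$ and $|n|-\frac12(n,n)=|n_j|-j$. In that case
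\begin{equation}\label{gap}
\epsilon-e_j(p_1)=|n|-|n_j|=\tfrac12(n,n)-j\ge0 .
\end{equation}
The point $1$ is treated in the same way. A cluster which follows $x$ to infinity gives the degree
\[
rm\t+|n|+\t\big(|n|+\tfrac12(n,n)\big)+(n,\o)(p_1+p_2-2m\t),
\]
which equals $\delta_j$ for $n=n'_j$. It differs from $\delta_j$ by an integer only if $(n,\o)=j$ and $|n|+\frac12(n,n)=|n'_j|+j$. The difference is then $|n|-|n_j'|=j-\frac12(n,n)\le0$. This proves \eqref{bounds}.

Now consider the linear space of all rational covectors $\xi$ for which the $f_j$ obey \eqref{bounds} and have no other singularities. Summing \eqref{exps} gives the Fuchs relation
\begin{equation}
\sum_{j=0}^r\big(e_j(p_1)+e_j(p_2)-\delta_j\big)=\sum_{j=0}^r\big(j+(2j-r)A_3+gj(3j-2r-1)\big)=\tfrac12r(r+1).
\end{equation}
Divide the Wronskian of the $f_j$ by $x^{\sum e_j(p_1)-r(r+1)/2}(x-1)^{\sum e_j(p_2)-r(r+1)/2}$. The quotient is entire, and by the Fuchs relation it is bounded. It is therefore a constant, non-zero if $\xi\ne0$. So for $\xi\ne0$ every bound in \eqref{bounds} is attained, and in particular $f_0(0)\ne0$. The linear map $\xi\mapsto f_0(0)$ is thus injective, and the space is one-dimensional.

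The covectors of $I_m$ and $S$ are therefore proportional, and so are their matrices $B$. Hence $I_m(p_1,p_2|x)=Z_mS(x)$ with $Z_m$ independent of $x$. This holds trivially if $I_m$ vanishes, while $S\neq0$ by \eqref{Sel}.

$\bullet$ The constants follow by comparing two channels, as in Teschner's argument for Liouville theory \cite{T}. For $j=0$, equality in \eqref{gap} forces $n=0$. For $j=r$ it gives $(2\o-n,2\o-n)=0$, so $n=2\o$. The leading coefficients at $x\to0$ in these two channels give
\begin{equation}\label{two}
\begin{aligned}
I_m(p_1+\t,p_2)&=Z_m\,S_r(A_1+A_3,A_2),\\
I_1(p_1,\t)\,I_{m-1}(p_1-\t,p_2)&=Z_m\,S_r(A_1,A_3).
\end{aligned}
\end{equation}
The first line completes the proof of \eqref{main}.

For $m=1$ the second line shows that $Z_1$ does not depend on $p_2$. By the symmetry $x\to1-x$ it does not depend on $p_1$ either. So $I_1(p,\t)=Z_1S_r(p,\t)$ is known up to a function of $\t$, which only rescales $\mu$. We fix it by Fateev's normalisation integral for a minuscule weight \cite[eqs.~(21), (31)]{F}, which in our notation is
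\begin{equation}
I_1(\t,\t)=\g(u)^N\prod_{\a\in\fp^+}\frac{\g(u|\a|)}{\g(u|\a|+u)}=\frac{\g(u)^N\,G(u)}{G(2u+(r-1)g)}\,.
\end{equation}
The product telescopes because the heights of the roots of $\fp^+$ fill the $r$ intervals $[1+\frac d2j,\,h-1-\frac d2j]$, $j=0,\dots,r-1$. For $E_7$ these are $[1,17]$, $[5,13]$ and $[9,9]$. Hence
\[
I_1(p,\t)=\frac{\g(u)^N\,G(1+p)}{G(2+p+\t+(r-1)g)}\,.
\]
Eliminating $Z_m$ from \eqref{two} and replacing $p_1$ by $p_1-\t$ we get
\begin{equation}
\frac{I_m(p_1,p_2)}{I_{m-1}(p_1-2\t,p_2)}=\frac{\g(u)^N\,G(1+p_1)\,G(1+p_1-\t)\,G(1+p_2-(m-1)\t)}{G(1+p_1-m\t)\,G(1+m\t)\,G\big(2+p_1+p_2+(r-1)g-(m-1)\t\big)}\,.
\end{equation}
The right hand side of \eqref{Im} obeys this recursion and equals $1$ for $m=0$. This proves \eqref{Im}.

$\bullet$ In $S(x)$ the integer $m$ is only a parameter, and $Z_m$ is continued by \eqref{C}. For arbitrary weights, with $A_k$ expressed through the $a_k$ as in \eqref{A}, we obtain
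\begin{equation}\label{four}
\la V_{-b\o}(x)V_{\beta_1}(0)V_{\beta_2}(1)V_{\beta_3}(\infty)\ra=Z\,|x|^{2rba_1}|x-1|^{2rba_2}\,S(x).
\end{equation}
The constant is $Z=C(a_1-\frac b2,a_2,a_3)/S_r(A_1+A_3,A_2)$. By \eqref{Y} it is symmetric in the three weights:
\begin{equation}
Z=\frac{b^{\,r+r(r-1)g}\,\g(g)^r}{G(g)}\;\frac{\Lambda^{N(Q_*-a_{123}+b/2)/b}\;Y_0}{Y(a_{123}-Q_*-\frac b2)}\prod_{k=1}^3\frac{Y(2a_k)}{Y(a_{123}-2a_k+\frac b2)}\,.
\end{equation}

By \cite[eqs.~(1.28), (1.29)]{FLL}, the Virasoro correlator $\la V_{-r\tb/2}(x)V_{\ta_1}(0)V_{\ta_2}(1)V_{\ta_3}(\infty)\ra$ is a constant times $|x|^{2r\tb\ta_1}|x-1|^{2r\tb\ta_2}S(x)$, with
\[
A_k=\tb\,(\ta_{123}-2\ta_k-\tilde Q+\tfrac r2\tb),\quad k=1,2,\qquad A_3=\tb\,(\tilde Q-\ta_{123}+\tfrac r2\tb).
\]
Under \eqref{map} these become \eqref{A}. So the Toda blocks are the Virasoro blocks multiplied by $(x(1-x))^{r(\t+rg)/2}$, which proves \eqref{FF}.

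For example, the block $f_0$ is the chiral integral over $[1,\infty)^r$. The ratio of its values at $x=1$ and $x=0$ follows from Selberg's formula,
\begin{equation}\label{F00}
F_{00}=\prod_{j=0}^{r-1}\frac{\Gamma(1+A_2+A_3+jg)\,\Gamma(-A_1-A_3-jg)}{\Gamma(1+A_2+jg)\,\Gamma(-A_1-jg)}\,.
\end{equation}
For $sl(4)$ this is the element $F_{+,+}$ of \cite[eq.~(3.7)]{FP1}.

\section{Braiding identity}

Put
\begin{equation}
\theta_j(a_k)=\Delta(\beta_k-bh_j)-\Delta(\beta_k)-\Delta(-b\o)=rba_k+e_j(p_k).
\end{equation}
By \eqref{exps} the blocks of \eqref{four} have exponents $\theta_j(a_1)$ at $0$ and $\theta_j(a_2)$ at $1$, and they grow like $x^{-2\Delta(-b\o)-\theta_j(a_3)}$ at infinity. This identifies the channels with $\beta_k-bh_j$. The monodromy along a large circle is the product of those around $0$ and $1$. Its trace gives, for the products $M_{jj'}=F_{jj'}(F^{-1})_{j'j}$,
\begin{equation}\label{braid}
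\sum_{j,j'=0}^re^{2\pi i\theta_j(a_1)}\,M_{jj'}\,e^{2\pi i\theta_{j'}(a_2)}=e^{-4\pi i\Delta(-b\o)}\sum_{j=0}^re^{-2\pi i\theta_j(a_3)} .
\end{equation}
For $sl(4)$ this identity was checked in \cite{FP1,FP2} from the explicit matrix elements.

$\bullet$ In the heavy charge limit $b\to0$ with generic fixed $ba_k$, the $A_k$ stay finite and $\hg\to0$. At $\hg=0$ the matrices \eqref{K} are those of the case $r=1$ acting in the $r$-th symmetric power, so the same holds for the monodromy. The number $M_{jj'}$ is the trace of the product of two spectral projectors of the monodromies at $0$ and $1$. It does not depend on the normalisation of the blocks. We may therefore normalise the $2\times2$ connection matrix to be a rotation by a complex angle $\vartheta/2$, which is fixed by \eqref{F00} at $r=1$. Then
\begin{equation}
M_{jj'}\ \to\ \Big(d^{\,r/2}_{\frac r2-j,\,\frac r2-j'}(\vartheta)\Big)^2,\qquad
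\cos^2\frac\vartheta2=\frac{\sin\pi A_1\,\sin\pi A_2}{\sin\pi(A_1+A_3)\,\sin\pi(A_2+A_3)}\,,
\end{equation}
where $d^{\,r/2}$ is the Wigner rotation matrix of spin $r/2$. For all the algebras in the table, the classical products are thus polynomials in the single $sl(2)$ product which appears in the sigma model computations \cite{JW}.

\begin{thebibliography}{99}\small

\bibitem{FL} V.A. Fateev and A.V. Litvinov, \emph{Correlation functions in conformal Toda field theory I, II}, arXiv:0709.3806, arXiv:0810.3020.

\bibitem{F} V.A. Fateev, \emph{Normalization factors, reflection amplitudes and integrable systems}, hep-th/0103014.

\bibitem{FP1} P. Furlan and V.B. Petkova, \emph{On some 3-point functions in the $W_4$ CFT and related braiding matrix}, arXiv:1504.07556.

\bibitem{FP2} P. Furlan and V.B. Petkova, \emph{$W_4$ Toda example as hidden Liouville CFT}, arXiv:1606.02535.

\bibitem{BF} P. Baseilhac and V.A. Fateev, Nucl. Phys. B532 (1998) 567.

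\bibitem{Sch} W. Schmid, \emph{Die Randwerte holomorpher Funktionen auf hermitesch symmetrischen R\"aumen}, Invent. Math. 9 (1969) 61.

\bibitem{FK} J. Faraut and A. Kor\'anyi, \emph{Analysis on Symmetric Cones}, Oxford University Press, 1994.

\bibitem{DOZZ} H. Dorn and H.-J. Otto, Nucl. Phys. B429 (1994) 375; A.B. Zamolodchikov and Al.B. Zamolodchikov, Nucl. Phys. B477 (1996) 577.

\bibitem{SV} V.V. Schechtman and A.N. Varchenko, \emph{Arrangements of hyperplanes and Lie algebra homology}, Invent. Math. 106 (1991) 139.

\bibitem{BBM} P. Belkale, P. Brosnan and S. Mukhopadhyay, \emph{Hyperplane arrangements and tensor product invariants}, arXiv:1611.01861.

\bibitem{DF} Vl.S. Dotsenko and V.A. Fateev, Nucl. Phys. B251 (1985) 691; K. Aomoto, \emph{On the complex Selberg integral}, Quart. J. Math. 38 (1987) 385.

\bibitem{FLL} V.A. Fateev and A.V. Litvinov, \emph{Multipoint correlation functions in Liouville field theory and minimal Liouville gravity}, arXiv:0707.1664.

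\bibitem{T} J. Teschner, \emph{On the Liouville three-point function}, Phys. Lett. B363 (1995) 65.

\bibitem{JW} R.A. Janik and A. Wereszczy\'nski, JHEP 12 (2011) 095; Y. Kazama and S. Komatsu, JHEP 03 (2014) 052.

\end{thebibliography}

\end{document}
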